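# The entropies of polynomial maps are exactly the upper semicomputable numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A number $\alpha\ge0$ is the topological entropy of a polynomial self-map of $[0,1]^{70}$ with rational coefficients if and only if it is upper semicomputable. The same holds for quadratic maps when the dimension is unrestricted. In particular, the entropy of a single polynomial map can be noncomputable. We also determine the entropies of computable $C^r$ self-maps of $[0,1]^d$ for every $d\ge2$ and every $r\le\infty$.

## 1. Introduction

A real number is $\Pi_1$ (upper semicomputable) if it is the infimum of a computable sequence of rationals, and $\Sigma_1$ if it is the supremum of one. It is $\Sigma_2$ if it is the supremum of a uniformly $\Pi_1$ sequence. We write $h$ for topological entropy and use natural logarithms.

Milnor [Mi] asked whether the entropy of an explicitly given dynamical system can be computed. Gangloff, Herrera, Rojas and Sablik [GHRS, Problem 1] asked for the exact arithmetical position of the entropies in a given class of systems.

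**Known results.** The main theorems of [GHRS] are as follows.

- **A.** The entropy of a computable system is $\Sigma_2$.
- **B.** Every nonnegative $\Sigma_2$ number is the entropy of a computable surjection of the Cantor set.
- **C.** The entropies of computable interval maps are the nonnegative $\Sigma_1$ numbers.
- **D.** The entropy of the logistic map is a computable function of its parameter, and computable parameters give exactly the computable numbers in $[0,\log2]$.

Among finitely described systems, the nonnegative $\Pi_1$ numbers are the entropies of $\mathbb Z^2$ shifts of finite type [HM] and of one-dimensional cellular automata [GZ]. No algorithm approximates the entropy of continuous piecewise affine maps in dimension four [Ko]. These constructions prescribe the dynamics independently on different open sets, which cannot be done with polynomials.

Polynomial vector fields can be Turing complete [CMP], and their stability was recently shown to be undecidable (see [SLL] and the work of Korda cited there). To my knowledge, no rational polynomial map with noncomputable entropy was known.

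**New results.** The main theorem solves Problem 1 for polynomial maps.

**Theorem 1.** *Fix $d\ge70$. For a real number $\alpha\ge0$ the following are equivalent.*

1. *$\alpha$ is $\Pi_1$.*
2. *$\alpha=h(F)$ for a polynomial map $F:[0,1]^d\to[0,1]^d$ with rational coefficients.*
3. *$\alpha=h(F)$ for some $n$ and some polynomial map $F:[0,1]^n\to[0,1]^n$ of degree at most two with rational coefficients.*

Thus the computability in Theorem D fails for quadratic maps in high dimension. Milnor's question also has a negative answer for polynomial maps.

**Corollary.** *Some rational polynomial self-map of $[0,1]^{70}$ has noncomputable entropy. For no constant $C$ is there an algorithm that approximates the entropy of all such maps within $C$.*

Indeed, noncomputable $\Pi_1$ numbers exist, and an algorithm with error $C$ applied to $F^n$ would give $h(F)$ within $C/n$.

The second theorem determines how much smoothness is needed to improve Theorem A. Call a self-map of $[0,1]^d$ *effectively $C^r$* if it is the restriction of a $C^r$ map of $\mathbb R^d$ whose partial derivatives of order at most $r$ are uniformly computable.

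**Theorem 2.** *Let $d\ge2$.*

- *(a) For each integer $r\ge0$, the finite entropies of effectively $C^r$ self-maps of $[0,1]^d$ are exactly the nonnegative $\Sigma_2$ numbers.*
- *(b) The entropies of effectively $C^\infty$ self-maps of $[0,1]^d$ are exactly the nonnegative $\Pi_1$ numbers.*
- *(c) The entropies of effectively $C^\infty$ self-maps of $[0,1]$ are exactly the nonnegative computable numbers.*

The $\Pi_1$ upper bound (§8) is an effective version of Yomdin's argument [Y, Gr, Bu]. For computable analytic maps of closed manifolds it already follows from the tail entropy estimate in [BN]. The main new content is the polynomial realization (§§3–7). The number 70 is not optimized, and our maps are not invertible.

**Idea of the construction.** A rational map has a conserved coordinate $t$. A quasiperiodic "clock" is either off or on, and the maximal entropy in these states is $H(0)$ or $H(t)$, where $H$ is a computable function. We choose a $\Pi_1$ threshold $\tau$ at which $H$ has the required value. The inequality $t>\tau$ is witnessed by a solution of a Diophantine equation. The support of any invariant measure with the clock on contains an exact test of every candidate solution. A successful test leads to a forbidden set. Finally, a cone construction makes the map polynomial and sends every orbit that approaches the forbidden set to a sink.

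## 2. Tools

Norms on $\mathbb R^m$ are sup norms, and $|z|$ is the usual modulus for $z\in\mathbb C$. We use the variational principle and the standard behaviour of entropy under factors, products and powers. We also use the following facts.

**(E1)** [LW] Let $\pi:(X,T)\to(\Omega,S)$ be a factor map of compact metric systems, and let $\nu$ be $S$-invariant. Then
$$\sup_{\pi_*\mu=\nu}h_\mu(T)=h_\nu(S)+\int h(T,\pi^{-1}\omega)\,d\nu(\omega),$$
where the integrand is Bowen's entropy of the fibre, defined by separated sets.

**(E2)** Let $J$ be a compact interval. Suppose $T(\omega,s)=(S\omega,f_\omega(s))$ acts on a compact subset of $\Omega\times J$ and every $f_\omega$ is monotone. Then each invariant measure has the same entropy as its projection to $\Omega$.

To see this, order an $(n,\varepsilon)$-separated subset of a fibre. At each time at most $|J|/\varepsilon$ consecutive pairs are separated, so the set has at most $1+n|J|/\varepsilon$ points. Now apply (E1).

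**(E3)** For continuous maps $A:X\to Y$ and $B:Y\to X$ between compact metric spaces, $h(AB)=h(BA)$. Indeed, $A(X)$ carries every invariant measure of $AB$, and $AB|_{A(X)}$ is a factor of $BA$. The reverse inequality follows by symmetry.

**(N1)** [Ba, Theorem 3.1] If $\lambda$ is algebraic, $|\lambda|=1$, and $\lambda$ is not a root of unity, then there is $A\ge1$ with $|\lambda^n-1|\ge(2n)^{-A}$ for all $n\ge1$.

**(N2)** (Matiyasevich's nine unknowns theorem [J].) For every computably enumerable $\mathcal A\subset\mathbb Z_{>0}^2$ there is $P\in\mathbb Z[x_1,\dots,x_{11}]$ such that $(x_1,x_2)\in\mathcal A$ if and only if $P(x)=0$ for some positive integers $x_3,\dots,x_{11}$. This follows from the one-parameter statement by coding pairs with the injective polynomial $(x_1+x_2)^2+x_1$.

## 3. From rational maps to polynomial maps

A *block of entropy $\alpha$ in $\mathbb R^m$* is a triple $(R,K,U)$ with the following properties:

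- $K$ and $U$ are nonempty compact sets with $K\subset\operatorname{int}U$.
- $R=P/q$, where $P:\mathbb R^m\to\mathbb R^m$ and $q:\mathbb R^m\to\mathbb R$ are polynomial over $\mathbb Q$ and $q$ has no zero on $U$.
- $R(K)\subset K$ and $h(R|_K)=h(R|_{U_\infty})=\alpha$, where $U_\infty$ is the set of points whose forward orbit stays in $U$.

The sets $K$ and $U$ need not be computable.

**Lemma 3.** *A block of entropy $\alpha$ in $\mathbb R^m$ gives a rational polynomial map $F:[0,1]^{m+1}\to(0,1)^{m+1}$ with $h(F)=\alpha$.*

*Proof.* Take an integer $C$ with $U\cup R(U)\subset(-C,C)^m$, and put $W=[-3C,3C]^m$. Let $\chi:\mathbb R^m\to[0,9/10]$ be continuous, supported in $U$, and equal to $9/10$ on $K$. Approximate $\chi/q$, extended by zero, uniformly on $W$ by a rational polynomial $p$.

Put $b=(pq)^2$ and $\widetilde R=p^2qP$. Both are polynomial, and $\widetilde R=bR$ on $U$. If the approximation is close enough, then
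$$0\le b<1\ \text{ and }\ |\widetilde R|<C\ \text{ on }W,\qquad b>\tfrac34\ \text{ on }K,\qquad b<\tfrac13\ \text{ on }W\setminus U.$$

Let $a$ be the $j$-th iterate of $\sigma(s)=3s^2-2s^3$. On the box $\mathcal B=[-\frac14,1]\times[-C,C]^m$ define
$$F(s,X)=a(s)\,\bigl(b(X/s),\ \widetilde R(X/s)\bigr).$$
Since $s^{2^j}$ divides $a$, the map $F/s$ is polynomial for large $j$. The interval $[-\frac14,\frac13]$ is $\sigma$-invariant, and $|\sigma(s)|\le\frac78|s|$ on it. Also $\sigma^j(\frac23)\to1$. We can therefore choose $j$ so that
$$|F(s,X)|\le|s|/2\ \text{ on }\mathcal B\cap\{s\le\tfrac13\},\qquad a(\tfrac23)\ge\tfrac89.$$
For $s\ge\frac13$ we have $X/s\in W$ and $a(s)\in[0,1]$. Hence $F(\mathcal B)\subset\operatorname{int}\mathcal B$.

An orbit that enters $\{s\le\frac13\}$ converges to $0$. Along an orbit that stays in $\{s\ge\frac13\}$, the point $x=X/s$ always satisfies $b(x)\ge\frac13$, so $x\in U$. On such orbits $F$ reads
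$$(x,s)\mapsto\bigl(R(x),\,b(x)a(s)\bigr).$$
Since $a$ is increasing on $[0,1]$, (E2) gives $h(F)\le h(R|_{U_\infty})$.

In the same coordinates $K\times[\frac23,1]$ is forward invariant, because $\frac34\cdot\frac89=\frac23$. It factors onto $K$, so $h(F)\ge h(R|_K)$. Finally, rescale $\mathcal B$ to the unit cube. ∎

**Lemma 4.** *A block of entropy $\beta$ in $\mathbb R^m$ gives a block of entropy $\beta/N$ in $\mathbb R^{m+1}$, for every integer $N\ge1$.*

*Proof.* Let $O=\{0,\dots,N-1\}$. By interpolation, choose rational polynomials $\psi$ and $\chi$ such that $\psi$ permutes $O$ cyclically, $\psi'=0$ on $O$, $\chi(0)=1$, and $\chi=0$ on $O\setminus\{0\}$. Let $V$ be a compact neighbourhood of $O$ inside its basin of attraction. Use the map
$$(x,s)\mapsto\bigl(x+\chi(s)(R(x)-x),\ \psi(s)\bigr)$$
and the sets $K\times O$ and $U\times V$. Every invariant measure in $U\times V$ is carried by $U_\infty\times O$. There the $N$-th iterate is $R\times\mathrm{id}$. ∎

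**Lemma 5.** *If $F:[0,1]^m\to(0,1)^m$ is polynomial over $\mathbb Q$, then some rational polynomial self-map of a cube, of degree at most two, has entropy $h(F)$.*

*Proof.* Expand $F$ in the tensor Bernstein basis of degree $n$. The coefficient with multi-index $i$ is $F(i/n)+O(1/n)$, because the $i$-th coefficient of $x^k$ is $\binom ik/\binom nk$. For large $n$, all coefficients therefore have rational coordinates in $[0,1]$.

De Casteljau's algorithm computes $F(x)$ from these coefficients by repeated operations $(a,a')\mapsto(1-x_i)a+x_ia'$. Each such operation maps $[0,1]^3$ into $[0,1]$. Carrying $x$ along until the last step, we obtain $F=Q_\ell\circ\dots\circ Q_1$, where each $Q_i$ maps a unit cube into a unit cube and has degree at most two. Put
$$G(X_0,\dots,X_{\ell-1})=(Q_\ell X_{\ell-1},\,Q_1X_0,\,\dots,\,Q_{\ell-1}X_{\ell-2}).$$
Then $G^\ell$ is the direct product of the $\ell$ cyclic rearrangements of $Q_\ell\circ\dots\circ Q_1$. By (E3), $\ell\,h(G)=\ell\,h(F)$. ∎

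The realization part of Theorem 1 now reduces to the following statement, which we prove in §§4–7.

**Proposition 6.** *Every $\Pi_1$ number $\beta>3$ is the entropy of a block in $\mathbb R^{68}$.*

## 4. The clock

Let $\mathbb T$ be the unit circle, with Haar probability measure $dz$. Put $\lambda=(3+4i)/5$ and $g(z)=|z-1|^2/4$. Then $g(\mathbb T)=[0,1]$ and $\int\log g\,dz=-\log4$. For $0<\kappa<1/4$, define a self-map of $\mathbb T\times[0,1]$ by
$$S(z,y)=\Bigl(\lambda z,\ \frac{g(z)\,y}{y+\kappa}\Bigr).$$
This is a pinched skew product of the kind introduced in [GOPY], and part (a) below is a variant of Keller's theorem [Ke]. By the ergodic theorem,
$$\kappa^{-n}\prod_{i=0}^{n-1}g(\lambda^iz)\to\infty\quad\text{exponentially fast, for a.e. }z.\tag{1}$$
The same holds with $\lambda^{-1}$ in place of $\lambda$.

**Lemma 7.** *There is a rational $\kappa\in(0,1/4)$ with the following properties.*

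- *(a) $S$ has exactly two ergodic measures: $\nu_0=dz\times\delta_0$, and the lift $\nu$ of $dz$ to the graph of an a.e. positive function $\varphi$.*
- *(b) The support of $\nu$ contains a point $(1,y_*)$ with $y_*>0$.*
- *(c) Integrals of computable functions against $\nu$ are computable, uniformly in parameters.*

*Proof.* (a) In the coordinate $w=1/y$, the fibre map is $w\mapsto(1+\kappa w)/g(z)$. The series
$$w(z)=\sum_{j\ge1}\frac{\kappa^{j-1}}{g(\lambda^{-1}z)\cdots g(\lambda^{-j}z)}$$
converges a.e. and satisfies $w(\lambda z)=(1+\kappa w(z))/g(z)$. So the graph of $\varphi=1/w\in(0,1]$ is invariant. By (1), for a.e. $z$ and every $y>0$, the orbit of $(z,y)$ is asymptotic to that of $(z,\varphi(z))$. An ergodic measure projects to $dz$ and gives $\{y=0\}$ mass $0$ or $1$. This proves (a).

(b) Let
$$\Gamma=\{z\in\mathbb T:\ |z-\lambda^n|\ge100^{-n}\text{ for all }n\ge1\}.$$
We first show that $\Gamma$ has positive measure in each small arc $\{|z-1|<\varepsilon\}$. Since $5^n(\lambda^n-1)$ is a nonzero Gaussian integer, $|\lambda^n-1|\ge5^{-n}$. If the $n$-th excluded arc meets our arc, then $5^{-n}<\varepsilon+100^{-n}$, and hence $100^{-n}<2\varepsilon\,20^{-n}$. These excluded arcs have total length at most $2\pi\varepsilon/19$, whereas our arc has length at least $2\varepsilon$.

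Next fix $z\in\Gamma$ and $j\ge1$. For $s>0$, let $N(s)$ count the $n\in\{1,\dots,j\}$ with $|z-\lambda^n|<e^{-s}$. By (N1), two such indices differ by at least $e^{s/A}/4$. So $N(s)\le1+4je^{-s/A}$. Also $N(s)=0$ for $s\ge j\log100$. Therefore
$$\sum_{n=1}^j\log^+\frac1{|z-\lambda^n|}=\int_0^\infty N(s)\,ds\le j(\log100+4A).$$
It follows that $g(\lambda^{-1}z)\cdots g(\lambda^{-j}z)\ge c^j$ for a constant $c\in(0,1/4)$ independent of $z$ and $j$.

Fix a rational $\kappa\in(0,c/2]$. Then $\varphi\ge c/2$ on $\Gamma$. So $\nu$ gives positive mass to $\{|z-1|<\varepsilon\}\times[c/2,1]$ for every $\varepsilon>0$, and (b) follows by compactness.

(c) Invariance of the graph gives
$$\log\varphi(\lambda z)-\log\varphi(z)=\log g(z)-\log(\varphi(z)+\kappa).$$
The right side is integrable. Its Birkhoff averages tend to zero in measure, because the left side telescopes. Hence $\int\log(\varphi+\kappa)\,dz=-\log4$.

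Let $\varphi_n(z)$ be the second coordinate of $S^n(\lambda^{-n}z,1)$. These functions are uniformly computable and decrease a.e. to $\varphi$. Since $\log(y+\kappa)$ has derivative at least $1/2$ on $[0,1]$,
$$\|\varphi_n-\varphi\|_{L^1}\le2\Bigl(\int\log(\varphi_n+\kappa)\,dz+\log4\Bigr).$$
The right side is computable and tends to zero. A computable function $\Psi$ has a computable modulus of continuity, so $\int\Psi(z,\varphi_n(z))\,dz$ converges to $\int\Psi\,d\nu$ with a computable error bound. ∎

We fix this $\kappa$.

## 5. A computable entropy function

Let $I=[-1,1]$, and let $T_D$ be the Chebyshev polynomial of degree $D\ge40$. For $t,y\in[0,1]$ put
$$G_{t,y}(u)=T_D(au),\qquad a=\frac{10}D+\frac{ty}4\in\Bigl[\frac{10}D,\frac12\Bigr].$$
Then $G_{t,y}([-2,2])\subset I$. For $\omega=(z,y)$, let $h_t(\omega)$ be the entropy of the fibre $\{\omega\}\times I$ under the skew product
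$$\Phi_t(\omega,u)=(S\omega,\ G_{t,y}(u)).$$
Define $H(t)=\int h_t\,d\nu$. Note that $h_t(z,0)=h(G_{0,0})=H(0)$ for all $t$ and $z$.

**Lemma 8.** *The function $H$ is computable, hence continuous, on $[0,1]$. Moreover $H(0)<3$, and $H(1/2)\to\infty$ as $D\to\infty$.*

*Proof.* The extremal points $\cos(j\pi/D)$ of $T_D$ are at most $\pi/D$ apart, and the values there alternate between $1$ and $-1$. Hence the number of intervals of monotonicity that $G_{t,y}|_I$ maps onto $I$ is at least
$$2aD/\pi-2\ \ge\ \max(4,\,aD/4).\tag{2}$$

Let $G^{(n)}$ be the composition of the first $n$ fibre maps along the orbit of $\omega$. Define *$n$-cylinders* inductively. The $0$-cylinder is $I$. The children of an $n$-cylinder are obtained by cutting it at the $G^{(n)}$-preimages of the turning points of the next fibre map. Call an $n$-cylinder *full* if $G^{(n)}$ maps it onto $I$. Let $\ell_n$ be the number of $n$-cylinders and $p_n$ the number of full ones.

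Only the first and last child of a cylinder can fail to be full, and a full cylinder has at least four full children. Thus
$$\ell_{n+1}-p_{n+1}\le2\ell_n,\qquad p_{n+1}\ge4p_n.$$
By induction, $\ell_n\le2p_n$. Consequently the computable function
$$V_n(t,\omega)=\tfrac12\int_I|(G^{(n)})'(u)|\,du$$
satisfies $p_n\le V_n\le\ell_n\le2p_n$.

Fix $n$. By the count in (E2) and submultiplicativity of cylinder numbers, a $(kn,\varepsilon)$-separated set in the fibre has at most
$$(1+2kn/\varepsilon)\prod_{j<k}2V_n(t,S^{jn}\omega)$$
points.

Conversely, the fibre maps are uniformly Lipschitz, so all full $n$-cylinders have length at least some $\varepsilon_n>0$. Keeping every other full cylinder leaves at least $V_n/4$ of them, at mutual distance at least $\varepsilon_n$. By fullness, every sequence of such cylinders over $k$ consecutive time blocks is followed by some orbit. This gives a $(kn,\varepsilon_n/2)$-separated set with at least $\prod_{j<k}\bigl(V_n(t,S^{jn}\omega)/4\bigr)$ points.

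Apply the ergodic theorem for $S^n$ to both bounds and integrate. We obtain
$$\Bigl|H(t)-\frac1n\int\log V_n(t,\omega)\,d\nu(\omega)\Bigr|\le\frac{\log4}n.\tag{3}$$
By Lemma 7(c), $H$ is computable.

Since $|T_D'|\le2D$ on $[-\frac12,\frac12]$, we have $V_n(0,\omega)\le20^n$. Thus $H(0)\le\log20<3$. Finally, (2) and (3) with $n=1$ give
$$H(1/2)\ge\int\log(10+Dy/8)\,d\nu-\log16.$$
This tends to infinity with $D$, because $y>0$ holds $\nu$-a.e. ∎

Now let $\beta>3$ be $\Pi_1$. Fix $D$ with $H(1/2)>\beta$, and put
$$\tau=\inf\{t\in[0,1]:H(t)>\beta\}.$$
By continuity,
$$0<\tau<1,\qquad H\le\beta\ \text{ on }[0,\tau],\qquad H(\tau)=\beta.\tag{4}$$
A rational number exceeds $\tau$ exactly when some smaller rational $t\in[0,1]$ satisfies $H(t)>\beta$. This condition is semidecidable, so $\tau$ is $\Pi_1$.

## 6. A Diophantine test for $t>\tau$

Write points of $[0,1]^{36}$ as $X=(\xi_i,q_i,E_i)_{0\le i\le11}$. Define a rational self-map $M$ of this cube by
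$$\xi_i'=\xi_i,\qquad q_i'=\frac{q_i}{1+\xi_iq_i},\qquad E_i'=\frac{m_iE_i}{E_i+1/8},$$
where $m_0=1$ and $m_i=(2q_i-1)^2$ for $i\ge1$. Let
$$Z_0=\{X\in\mathbb R^{36}:\ q_0=0,\ E_0=\dots=E_{11}=0\}.$$
For $i\ge1$, the coordinate $E_i$ will test whether $1/\xi_i$ is an integer. The coordinate $E_0$ will test an equation, and $q_0$ is a timer.

**Lemma 9.** *There is a rational polynomial map $\iota:[0,1]\times[0,1]^{12}\to[0,1]^{36}$ with the following properties.*

- *(a) If $t>\tau$, then for some $\theta\in[0,1]^{12}$ the $M$-orbit of $\iota(t,\theta)$ converges to a point of $Z_0$.*
- *(b) The closure $Y$ of the union of the forward $M$-orbits of all points $\iota(\tau,\theta)$ is disjoint from $Z_0$.*

*Proof.* The set $\{(x_1,x_2)\in\mathbb Z_{>0}^2:x_1-1>\tau x_2\}$ is computably enumerable. Let $P$ represent it as in (N2). For $t,\zeta\in[0,1]$ put
$$Q(t,\zeta,x)=P(x)^2+(x_1-\zeta t x_2)^2.$$
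If $t>\tau$, there are positive integers with $\tau x_2+1<x_1\le tx_2$. Hence $Q(t,\zeta,x)=0$ for some $\zeta\in[0,1]$ and $x\in\mathbb Z_{>0}^{11}$. On the other hand,
$$Q(\tau,\zeta,x)\ge1\qquad\text{for all }\zeta\in[0,1],\ x\in\mathbb Z_{>0}^{11},\tag{5}$$
since either $P(x)\ne0$ or $x_1-\zeta\tau x_2>1$.

Let $k$ be the degree of $Q$ in $x$. For $\theta=(\xi_1,\dots,\xi_{11},\zeta)\in[0,1]^{12}$, define the polynomials
$$\delta=c\,(\xi_1\cdots\xi_{11})^k,\qquad \widetilde Q=\delta\cdot Q(t,\zeta,1/\xi_1,\dots,1/\xi_{11}).$$
Here $c\in(0,1)$ is rational and small enough that $0\le\widetilde Q\le1$ on $[0,1]^{13}$.

When $\delta>0$, write $x_i=1/\xi_i\ge1$. Within distance $1$ of $x$, the first partial derivatives of $Q$ are $O((x_1\cdots x_{11})^k)$. After decreasing $c$, moving $x$ by at most $\delta$ therefore changes $Q$ by at most $1/2$. By (5), whenever $t=\tau$ and $\delta>0$,
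$$\widetilde Q\ge\delta/2\qquad\text{or}\qquad\operatorname{dist}(x_i,\mathbb Z)>\delta\ \text{ for some }i.\tag{6}$$

Let $\iota(t,\theta)$ have the given coordinates $\xi_1,\dots,\xi_{11}$, together with
$$\xi_0=\delta^2/40,\qquad q_0=\dots=q_{11}=1,\qquad E_0=\widetilde Q,\qquad E_1=\dots=E_{11}=1.$$
At time $n$ we have $q_i(n)=1/(1+n\xi_i)$. When $\delta>0$ and $i\ge1$, this gives
$$m_i(n)=\Bigl(\frac{x_i-n}{x_i+n}\Bigr)^2.$$

(a) Take $\theta$ corresponding to a zero of $Q$ with $x\in\mathbb Z_{>0}^{11}$. Then $E_0$ is always zero, each other $E_i$ is zero after time $x_i$, and every $q_i(n)$ tends to $0$.

(b) It suffices to show that every point on these orbits satisfies the closed condition
$$q_0\ge\tfrac12\qquad\text{or}\qquad\max_iE_i\ge\tfrac19.$$
Suppose $q_0(n)<1/2$. Then $\delta>0$ and $n>40B^2$, where $B=1/\delta\ge\max_ix_i\ge1$. We use the two cases of (6).

In the first case, $W=1/E_0$ satisfies $W(0)\le2B$ and $W(j+1)=1+W(j)/8$. So $W(n)\le8/7+2B\,8^{-n}\le9$.

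In the second case, $W=1/E_i\ge1$ satisfies $W(0)=1$ and
$$W(j+1)=\frac{1+W(j)/8}{m_i(j)}.$$
Put $J=\lceil3x_i\rceil\le4B$. For $j<J$ we have $m_i(j)\ge1/(16B^4)$. Hence
$$W(J)\le(32B^4)^{4B}\le2^{36B^2}.$$
For $j\ge J$ we have $m_i(j)\ge1/4$, so $W(j+1)\le4+W(j)/2$. Since $n-J\ge36B^2$,
$$W(n)\le8+2^{-(n-J)}W(J)\le9.\qquad∎$$

## 7. Proof of Proposition 6

### The map

Choose Gaussian primes $\pi_0=2+i,\pi_1,\dots,\pi_{13}$ lying over distinct rational primes congruent to $1$ modulo $4$. Put $\lambda_j=\pi_j/\bar\pi_j$, so that $\lambda_0=\lambda$. By unique factorization the $\lambda_j$ are multiplicatively independent. The rotation they define on $\mathbb T^{14}$ is therefore uniquely ergodic.

Fix a rational $s_*\in(0,y_*]$. Fix also an odd integer $L$ that is a Lipschitz constant for $M$ on $[0,1]^{36}$.

We use the variables
$$z=(z_0,\dots,z_{13})\in\mathbb C^{14},\qquad y,t,u,v\in\mathbb R,\qquad X\in\mathbb R^{36},$$
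of total real dimension $68$. Abbreviate
$$\theta(z)=\bigl(g(z_1),\dots,g(z_{12})\bigr),\qquad s=y\,g(z_{13}),\qquad \rho=\Bigl(\frac{2s_*s}{s_*^2+s^2}\Bigr)^2\in[0,1].$$
Define the rational map $R$ over $\mathbb Q$ by
$$\begin{aligned}
z_j'&=\frac{2\lambda_jz_j}{1+|z_j|^2},& y'&=\frac{g(z_0)\,y}{y+\kappa},\\
t'&=t,& u'&=T_D\Bigl(\Bigl(\frac{10}D+\frac{ty}4\Bigr)u\Bigr),\\
X'&=(1-\rho)M(X)+\rho\,\iota(t,\theta(z)),\qquad& v'&=\rho^2+(1-\rho)^2v^L.
\end{aligned}$$
When $\rho=1$ the test is restarted, and when $\rho=0$ it runs exactly. Intermediate values of $\rho$ corrupt the test, and $v$ keeps track of the resulting error.

### The invariant set

Let $K$ be the compact set defined by
$$z\in\mathbb T^{14},\quad y\in[0,1],\quad t=\tau,\quad u\in I,\quad X\in[0,1]^{36},\quad 0\le v\le e^{-\operatorname{dist}(X,Y)}.$$
We claim that $R(K)\subset K$. Only the last inequality needs checking.

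Put $\Delta=\operatorname{dist}(X,Y)$ and $\Delta'=\operatorname{dist}(X',Y)$. We have $\iota(\tau,\theta(z))\in Y$ and $M(Y)\subset Y$, and the cube has diameter $1$. Hence
$$\Delta'\le1-\rho,\qquad \Delta'\le L\Delta+\rho.$$
It follows that
$$\rho\le e^{-(1-\rho)}\le e^{-\Delta'},\qquad (1-\rho)v^L\le e^{-\rho-L\Delta}\le e^{-\Delta'}.$$
The number $v'$ is a convex combination of $\rho$ and $(1-\rho)v^L$. So $v'\le e^{-\Delta'}$, which proves the claim.

The projection to $(z_0,y,u)$ is a factor map from $K$ onto $\Phi_\tau$. By (E1) and (4),
$$h(R|_K)\ge H(\tau)=\beta.\tag{7}$$

### The neighbourhood

The closed set $Z=\{X\in Z_0,\ v=1\}$ is disjoint from $K$, by Lemma 9(b). Choose a compact neighbourhood $U$ of $K$, disjoint from $Z$, on which
$$\tfrac12\le|z_j|\le2,\quad y\ge-\tfrac\kappa2,\quad 0\le t\le1,\quad |u|,|v|\le2,\quad X\in[-\tfrac1{16},\tfrac{17}{16}]^{36}.$$
No denominator of $R$ vanishes on $U$. By (7) and the variational principle, it remains to prove $h_\mu(R)\le\beta$ for every ergodic measure $\mu$ on $U_\infty$.

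**Step 1: the base.** The coordinate $t$ is $\mu$-a.e. constant. Along every orbit in $U$ we have $|z_j|\to1$. So the $z$-marginal of $\mu$ is Haar measure on $\mathbb T^{14}$.

If $-\kappa/2\le y<0$ and $g(z_0)>0$, then $y'<0$ and $|y'|\ge g(z_0)|y|/\kappa$. By (1), $\mu$-a.e. point with $y<0$ would therefore leave $U$. So $y\ge0$ a.e. By invariance, $y\in[0,1]$ and $u\in I$ a.e.

By Lemma 7(a), the $(z_0,y)$-marginal is $\nu_0$ or $\nu$. In both cases $y$ is a.e. a function of $z_0$. Hence the $(z,y)$-marginal has zero entropy, and it is the product of $\nu_0$ or $\nu$ with Haar measure on $\mathbb T^{13}$.

**Step 2: the fibres.** By (E1), the $(z,y,u)$-marginal has entropy at most $H(0)$ in the case of $\nu_0$, and at most $H(t)$ in the case of $\nu$.

Now add the remaining coordinates one at a time: first the $\xi_i$, then the $q_i$, then the $E_i$, and finally $v$. The update of each coordinate depends only on itself and on earlier coordinates. On the ranges allowed in $U$, it is nondecreasing in the coordinate itself. By (E2), none of these extensions changes the entropy.

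In the case of $\nu_0$ we conclude that $h_\mu(R)\le H(0)<\beta$. In the case of $\nu$ we get $h_\mu(R)\le H(t)$. By (4), it suffices to show that $t\le\tau$ in this case.

**Step 3: the support contains a successful test.** Suppose that the marginal is $\nu$ and that $t>\tau$. Take $\theta$ as in Lemma 9(a).

The compact set $\operatorname{supp}\mu$ projects onto the support of the $(z,y)$-marginal, which is $\operatorname{supp}\nu\times\mathbb T^{13}$. By Lemma 7(b), it contains a point with
$$z_0=1,\qquad y=y_*,\qquad g(z_{13})=s_*/y_*,\qquad\theta(z)=\theta.$$
At this point $\rho=1$ and $g(z_0)=0$. Its image therefore satisfies
$$y=0,\qquad X=\iota(t,\theta),\qquad v=1.$$
From then on $y=0$, $\rho=0$ and $v=1$, and $X$ evolves exactly by $M$. By Lemma 9(a), this orbit accumulates on $Z$. But it stays in the compact set $U$, which is disjoint from $Z$. This contradiction gives $t\le\tau$.

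Thus $(R,K,U)$ is a block of entropy $\beta$. ∎

## 8. The upper bound and the proof of Theorem 1

**Proposition 10.** *Fix $d$. The entropy of an effectively $C^\infty$ self-map $f$ of $[0,1]^d$ is $\Pi_1$. The procedure is uniform in $f$, given oracles for its derivatives.*

*Proof.* We follow [Y, Gr], keeping track of effectivity. Fix $r\ge2$. The symbol $C_r$ denotes positive integers computable from $r$. A *unit chart* is a $C^r$ map $(0,1)^d\to\mathbb R^d$ whose partial derivatives of orders $1,\dots,r$ are bounded by $1$.

We use the Yomdin–Gromov algebraic lemma, applied to the graph of a polynomial map $P:\mathbb R^d\to\mathbb R^d$ of degree less than $r$. It says that $\{v\in(0,1)^d:|P(v)|<3\}$ is covered by the images of at most $C_r$ maps $\psi:(0,1)^d\to(0,1)^d$, such that the derivatives of $\psi$ and $P\circ\psi$ of orders $1,\dots,r$ are bounded by $C_r$. The constant can be taken computable in $r$, since the number of charts is polynomially bounded in $r$ and the degree [BN, Theorem 1].

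*One step.* Suppose the $r$-th derivatives of $\phi:(0,1)^d\to\mathbb R^d$ are bounded by $A\ge1$. Cover the domain by at most $C_rA^{d/r}$ open subcubes, so small that on each of them, after rescaling, $\phi$ differs from a Taylor polynomial of degree less than $r$ by a map of $C^r$ norm at most $1$. Apply the algebraic lemma to these polynomials. By the chain rule, a further subdivision into $C_r$ pieces gives:

> (∗) The set $\phi^{-1}([-1,1]^d)$ is covered by the images of at most $C_rA^{d/r}$ maps $\psi:(0,1)^d\to(0,1)^d$, each $1$-Lipschitz, such that $\phi\circ\psi$ is a unit chart.

*Iteration.* Let the integer $L\ge1$ bound $\|Df\|$ on the cube, and fix $p\ge1$. Compute a rational $\varepsilon>0$ such that, for all $x\in[0,1]^d$, the map
$$v\mapsto\bigl(f^p(x+\varepsilon v)-f^p(x)\bigr)/\varepsilon$$
has derivatives of orders $1,\dots,r$ bounded by $2L^p$ on $[-d-1,d+1]^d$. For a fixed $x$ put
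$$\phi_j(v)=\frac{f^{pj}(x+\varepsilon v)-f^{pj}(x)}\varepsilon,\qquad B_n=\{v:|\phi_j(v)|\le1\text{ for }0\le j\le n\}.$$

We claim that, with $\Theta=C_rL^{pd/r}$, the set $B_n$ is covered by the images of at most $3^d\Theta^n$ maps $\sigma$, such that $\phi_n\circ\sigma$ is a unit chart and $\phi_j\circ\sigma$ is $d$-Lipschitz for all $j\le n$.

For $n=0$, use translations. For the inductive step, discard the maps whose images miss $B_n$. The remaining maps $\phi_n\circ\sigma$ take values in $[-d-1,d+1]^d$. So the $r$-th derivatives of $\phi_{n+1}\circ\sigma$ are at most $C_rL^p$, and (∗) completes the induction.

Let $\mathcal U_{r,p}$ be a finite cover of the cube by open rational boxes of diameter less than $\varepsilon$. By the claim, for each $\eta>0$, an element of $\bigvee_{j\le n}f^{-pj}\mathcal U_{r,p}$ contains at most $C(\eta)\Theta^n$ points that are $(n+1,\eta)$-separated for $f^p$. Hence
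$$h(f^p,\mathcal U_{r,p})\le p\,h(f)\le h(f^p,\mathcal U_{r,p})+\log\Theta.$$
Taking first $r$ and then $p$ large, we find
$$h(f)=\inf_{r,p}\Bigl(\frac{h(f^p,\mathcal U_{r,p})+\log C_r}{p}+\frac dr\log L\Bigr).$$
The entropy of each such cover is uniformly $\Pi_1$, because being a subcover is semidecidable [GHRS, §3]. So $h(f)$ is $\Pi_1$. ∎

**Proof of Theorem 1.** Proposition 10 shows that each of statements 2 and 3 implies statement 1.

Conversely, let $\alpha$ be $\Pi_1$. If $\alpha=0$, use a constant map. Otherwise choose an integer $N$ with $N\alpha>3$. Proposition 6 and Lemma 4 give a block of entropy $\alpha$ in $\mathbb R^{69}$. Lemma 3 then gives a rational polynomial map $[0,1]^{70}\to(0,1)^{70}$ of entropy $\alpha$. Its product with an identity map proves statement 2, and Lemma 5 proves statement 3. ∎

## 9. Proof of Theorem 2

**Part (c).** The proof of Theorem C in [GHRS] computes the entropy of an interval map from below, uniformly in the map, by enumerating horseshoes. Together with Proposition 10, this computes the entropy of effectively $C^\infty$ interval maps uniformly. Every nonnegative computable number occurs, by Theorem D applied to iterates of logistic maps.

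The upper bounds in (a) and (b) are Theorem A and Proposition 10. For the realizations it suffices to treat $d=2$.

Let $C\subset[0,1]$ be a closed set containing $0$ whose complement is a computably enumerable union of rational open intervals. Summing small bump functions over these intervals gives an effectively $C^\infty$ function $b\ge0$ with zero set $C$ and $|b'|\le1/2$. For a continuous family $(f_t)$ of self-maps of $[0,1]$, define a self-map of the square by
$$F(t,u)=(t-b(t),\ f_t(u)).$$
Each ergodic measure lies in a fibre over a point of $C$. Therefore
$$h(F)=\sup_{t\in C}h(f_t).\tag{8}$$

**Part (b).** Let $\alpha\ge0$ be $\Pi_1$, and choose $N$ with $N\log2>\alpha$. Let $f_t$ be the $N$-th iterate of $u\mapsto4tu(1-u)$. As in §5, the number $\tau=\inf\{t:h(f_t)>\alpha\}$ is $\Pi_1$. With $C=[0,\tau]$, formula (8) gives $h(F)=\alpha$.

**Part (a).** Let $\alpha>0$ be $\Sigma_2$. We first construct an effectively $C^\infty$ interval map $f_0$ and uniformly effectively $C^\infty$ functions $w_n$ such that
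$$h(f_0)\le\alpha,\qquad\|w_n\|_{C^r}\to0,\qquad h(f_0+w_n)>\alpha\ \text{ for all large }n.\tag{9}$$
We use the classical perturbation of a homoclinic tangency (compare [MS, Bu]).

Choose integers $k\ge0$ and $B\ge8$ with $\log2\le2^k\alpha<\log B$, and put $\Lambda=B^{r+1}$. Take an effectively $C^\infty$ map $\phi:[0,1]\to(0,1)$ such that:

- $\phi$ is constant near $0$, nondecreasing on $[0,\frac38]$, and nonincreasing on $[\frac38,1]$;
- $\phi(u)=\frac14+\Lambda(u-\frac14)$ on $[\frac14,\frac14+\frac1{2\Lambda}]$;
- $\phi=\frac14$ on $[\frac12,1]$.

Then $h(\phi)\le\log2$. Let $0\le\chi\le1$ be an effectively $C^\infty$ bump function, supported in $J=[\frac12,\frac34]$ and equal to $1$ on a subinterval. Put
$$\widetilde w_n(u)=\Lambda^{-n}\chi(u)\sin^2(B^nu).$$
Its $C^r$ norm is $O(B^{-n})$, and the range of $\phi+\widetilde w_n$ is that of $\phi$.

For large $n$ and a constant $c>0$, the map $\phi+\widetilde w_n$ sends at least $cB^n$ disjoint closed subintervals of $J$ onto $[\frac14,\frac14+\Lambda^{-n}]$. After $n$ more iterations this interval covers $J$. Hence $\liminf_n h(\phi+\widetilde w_n)\ge\log B$.

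We now halve all these entropies. Let $\omega:[0,1]\to(0,1)$ be effectively $C^\infty$, nondecreasing, constant near the endpoints, and the identity on the range of $\phi$. Define
$$\widehat\phi(u)=\frac{2+\phi(3u)}3\ \text{ on }[0,\tfrac13],\qquad\widehat\phi(u)=\frac{\omega(3u-2)}3\ \text{ on }[\tfrac23,1],$$
with an effectively $C^\infty$ decreasing interpolation in between.

The outer thirds are exchanged, and $\widehat\phi^{\,2}$ on the left third is conjugate to $\phi$. Orbits that stay in the middle third carry no entropy, by monotonicity. So $h(\widehat\phi)=h(\phi)/2$. The same holds for the perturbed maps, with $\widetilde w_n(u)$ replaced by $\widetilde w_n(3u)/3$. The map $\widehat\phi$ again takes values in $(0,1)$ and is constant near the endpoints. Repeating this operation $k$ times gives (9).

Next take uniformly effectively $C^\infty$ bump functions $\chi_j\ge0$ with maximum $1$, supported in $(2^{-j-1},2^{-j})$. Put
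$$f_t=f_0+\sum_{j\ge0}\chi_j(t)\,w_{n_j}.$$
Choose the $n_j$ computably and so large that the last inequality of (9) holds and the $j$-th summand has $C^r$ norm at most $2^{-j}$ in $(t,u)$. Then $(t,u)\mapsto f_t(u)$ is effectively $C^r$. By the uniformity in part (c), $h(f_t)$ is a computable, hence continuous, function of $t>0$.

Write $\alpha=\sup_j\alpha_j$ with the $\alpha_j$ uniformly $\Pi_1$. Since $h(f_0)\le\alpha$ is computable, we may assume $\alpha_j\ge h(f_0)$. The numbers
$$\tau_j=\inf\{t\ge2^{-j-1}:h(f_t)>\alpha_j\}<2^{-j}$$
are uniformly $\Pi_1$, and the maximum of $h(f_t)$ on $[2^{-j-1},\tau_j]$ is $\alpha_j$. Applying (8) with
$$C=\{0\}\cup\bigcup_j\,[2^{-j-1},\tau_j]$$
gives an effectively $C^r$ map of entropy $\alpha$. ∎
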